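\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[The dual of the Smirnov class]{The dual of the Smirnov class on symmetric, convex and strictly pseudoconvex domains}
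\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dual space and the Fr\'echet envelope of the Smirnov class on all bounded symmetric, convex and strictly pseudoconvex domains. The envelope is defined by a single growth condition, and every continuous functional is an integral of point evaluations. On a symmetric domain this becomes an explicit decay condition on Peter--Weyl components. It follows that two irreducible bounded symmetric domains are biholomorphic as soon as their Smirnov classes are isomorphic as topological vector spaces. The main tool is a decomposition of holomorphic functions obtained by iterating Skoda's division theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Known results on the disk, the ball and the polydisk}

Let $\Om\subset\C^n$ be a bounded domain and let $\sigma$ be a Borel probability measure on $\partial\Om$. The measurable functions for which
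\[
\rho(f)=\int\log(1+|f|)\,d\sigma
\]
is finite form a complete topological vector space with the metric $\rho(f-g)$. The \emph{Smirnov class}, or Hardy algebra, $N^+(\Om)$ is the closure in this space of $\cO(\Ob)$, the functions holomorphic near $\Ob$. For the unit disk $\D$ with normalized arc length, it consists of the quotients of bounded holomorphic functions with outer denominator. Already in that case it is not locally convex, and the ambient space has trivial dual. So the following question cannot be approached by extending functionals.

\begin{question}\label{qu1}
What are the continuous linear functionals on $N^+(\Om)$?
\end{question}

A sharper form of the question asks for the \emph{Fr\'echet envelope} of $N^+(\Om)$, which is its completion with respect to all continuous seminorms. For the disk, the answer is due to N.~Yanagihara \cite{yan1,yan2}.

\begin{theorem}\label{thmY}
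The continuous linear functionals on $N^+(\D)$ are the maps $f\mapsto\sum_k\widehat f(k)\overline{\gamma_k}$ with $\gamma_k=O(e^{-c\sqrt k})$ for some $c>0$. The Fr\'echet envelope consists of the $f\in\cO(\D)$ with $f(z)=O(e^{c/(1-|z|)})$ for every $c>0$.
\end{theorem}

In 1976 M.~Stoll \cite{sto} began the corresponding study for arbitrary bounded symmetric domains. Writing in 1989, M.~Nawrocki \cite{naw1} observed that Question~\ref{qu1} still had no satisfactory answer for any domain of dimension greater than one. He answered it for the unit ball $\B_n$.

\begin{theorem}\label{thmN}
Let $h\in H^2(\partial\B_n)$ have homogeneous expansion $\sum_kh_k$. Then $\langle\cdot,h\rangle$ extends continuously to $N^+(\B_n)$ if and only if $\|h_k\|_2=O(e^{-ck^{n/(n+1)}})$ for some $c>0$.
\end{theorem}

In \cite{naw2} he did the same for the polydisk. To our knowledge, the question has remained open for every irreducible symmetric domain of rank at least two, and for general convex and strictly pseudoconvex domains. Nawrocki also considered the next question, and settled it for balls and polydisks; see \cite{naw2,naw3}.

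\begin{question}\label{qu2}
When are $N^+(\Om)$ and $N^+(\Om')$ isomorphic as topological vector spaces?
\end{question}

\subsection{New results}

We write $B(z,s)$ for the open Euclidean ball, $B(s)=B(0,s)$, and $\delta(z)=\dist(z,\C^n\setminus\Om)$. Thus $\delta=0$ off $\Om$. We call $\Om$ \emph{strictly star-shaped} if there is $\kappa>0$ with
\begin{equation}\label{eqstar}
\delta((1-\tau)z)\ge4\kappa\tau\qquad(z\in\Ob,\ 0<\tau\le1).
\end{equation}
This holds if $0\in\Om$ and either $\Om$ is convex, or $\partial\Om$ is $C^2$ and transversal to the rays from $0$. We consider four classes of bounded domains:
\begin{enumerate}[label=(\Alph*)]
\item symmetric domains, in their Harish-Chandra realization;
\item convex domains containing $0$, with no smoothness assumption;
\item strictly pseudoconvex domains with $C^2$ boundary;
\item strictly star-shaped pseudoconvex domains with $C^2$ boundary.
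\end{enumerate}
In case (A), $\sigma$ is the probability measure on the Shilov boundary that is invariant under the linear automorphisms. In the other cases it is normalized surface measure.

Let $\cU$ be the set of non-negative continuous plurisubharmonic functions $u$, each defined near $\Ob$, with $\int u\,d\sigma\le1$. We define the \emph{growth function}
\[
P(z)=\sup\{u(z):u\in\cU\}\qquad(z\in\Om).
\]
Let $F^+(\Om)$ be the space of all $f\in\cO(\Om)$ such that
\begin{equation}\label{eqnorm}
\|f\|_c=\sup_{z\in\Om}|f(z)|e^{-cP(z)}<\infty\qquad\text{for every }c>0,
\end{equation}
with the topology given by these norms. Our main result answers Question~\ref{qu1}.

\begin{theorem}\label{thmA}
Let $\Om$ belong to one of the classes {\rm(A)--(D)}. Then $F^+(\Om)$ is the Fr\'echet envelope of $N^+(\Om)$. For a linear functional $\Gamma$ on $N^+(\Om)$, the following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
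\item $\Gamma$ is continuous;
\item there are $M,c>0$ with $|\Gamma(f)|\le M\|f\|_c$ for all $f\in N^+(\Om)$;
\item there are $c>0$ and a complex Borel measure $\mu$ on $\Om$ with $\int e^{cP}d|\mu|<\infty$ and $\Gamma(f)=\int f\,d\mu$ for all $f\in N^+(\Om)$.
\end{enumerate}
\end{theorem}

The growth function matters only up to multiplicative constants, and to this precision it is a familiar object. Let $S(z,w)$ be the Szeg\H{o} kernel, and let $K(z)$ be the Bergman kernel on the diagonal.

\begin{theorem}\label{thmB}
We have $P(z)\asymp S(z,z)$ in case {\rm(A)}, $P\asymp\delta K$ in case {\rm(B)}, and $P\asymp\delta^{-n}$ in case {\rm(C)}. In case {\rm(D)} we have $\delta^{-1}\lesssim P\lesssim\delta^{-n}$.
\end{theorem}

Now let $\Om$ be symmetric, with irreducible factors $\Om_i$ of dimension $n_i$ and rank $r_i$, and let $r=\sum r_i$. Split $\{1,\dots,r\}$ into consecutive blocks of lengths $r_i$, and put $d_j=n_i/r_i$ for $j$ in the $i$-th block. Then $d_j\ge1$ and $\sum d_j=n$. A \emph{signature} is an $r$-tuple $m$ of non-negative integers that is non-increasing on each block. Every $f\in\cO(\Om)$ has a Peter--Weyl expansion $\sum_mf_m$ into polynomials, indexed by the signatures (see Section~\ref{secsym}). Define
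\begin{equation}\label{eqLambda}
\Lambda(m)=\max_{J\subset\{1,\dots,r\}}\Big(\prod_{j\in J}m_j^{d_j}\Big)^{1/(1+\sum_{j\in J}d_j)},
\end{equation}
where the empty set contributes $1$. If $\Om$ is irreducible and $m\ne0$, then
\[
\Lambda(m)=\max_{1\le k\le r}(m_1\cdots m_k)^{n/(r+kn)}.
\]

\begin{theorem}\label{thmC}
Let $\Om$ be a bounded symmetric domain. The continuous linear functionals on $N^+(\Om)$ are exactly the maps
\[
\Gamma(f)=\sum_m\langle f_m,h_m\rangle_{L^2(\sigma)},
\]
where $h\in\cO(\Om)$ satisfies $\|h_m\|_{L^2(\sigma)}=O(e^{-c\Lambda(m)})$ for some $c>0$. The series converges absolutely.
\end{theorem}

For $r=1$ we recover the conditions in Theorems~\ref{thmY} and~\ref{thmN}. In higher rank the condition does not depend on the degree alone. For instance, on the unit ball of the $2\times2$ matrices, $\Lambda(m)=\max\{1,m_1^{2/3},(m_1m_2)^{2/5}\}$. The function $\Lambda$ carries enough information to answer Question~\ref{qu2} for all irreducible symmetric domains.

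\begin{theorem}\label{thmD}
Let $\Om$ and $\Om'$ be bounded symmetric domains whose Smirnov classes are isomorphic as topological vector spaces. Then $\dim\Om=\dim\Om'$. If both are irreducible, or if one of them is a ball or a polydisk, then they are biholomorphic.
\end{theorem}

Section~\ref{secbasic} introduces a regularity condition on $(\Om,\sigma)$. Under that condition we prove Theorem~\ref{thmA} in Sections~\ref{secdec} and~\ref{secdual}, without using any symmetry or series expansion. In Section~\ref{secreg} we verify the condition in cases (A)--(D) and prove Theorem~\ref{thmB}. Theorems~\ref{thmC} and~\ref{thmD} are proved in Sections~\ref{secsym} and~\ref{seciso}. The appendix shows that in cases (A), (B) and (D) our definition of $N^+(\Om)$ agrees with the one by uniform integrability.

\section{Basic properties of $N^+(\Om)$}\label{secbasic}

Fix $R\ge1$ with $\Ob+B(1)\subset B(R)$. The function $P$ is lower semicontinuous, and $P\ge1$ because $1\in\cU$. Assume that $P$ is locally bounded, so that $F^+(\Om)$ is a Fr\'echet space. Since $\log(1+|f|)$ is plurisubharmonic,
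\begin{equation}\label{eqpoint}
\log(1+|f(z)|)\le P(z)\rho(f)\qquad(z\in\Om)
\end{equation}
for $f\in\cO(\Ob)$. Hence each $f\in N^+(\Om)$ determines a holomorphic function on $\Om$, also written $f$, and \eqref{eqpoint} persists. In cases (A)--(D) this function in turn determines the element of $N^+(\Om)$; see Proposition~\ref{propapp}.

\begin{lemma}\label{lemincl}
If $f\in N^+(\Om)$ and $\rho(f)\le c$, then $\|f\|_c\le\rho(f)/c$. Consequently $N^+(\Om)$ maps continuously into $F^+(\Om)$.
\end{lemma}

\begin{proof}
By \eqref{eqpoint} and convexity of the exponential,
\[
|f|\le e^{\rho(f)P}-1\le\frac{\rho(f)}c\,(e^{cP}-1).
\]
For arbitrary $f\in N^+(\Om)$ and $c>0$, this applies to a small multiple of $f$.
\end{proof}

For an open set $D\supset\Ob$ and $L\ge2$, let $\cU(D,L)$ be the convex set of locally Lipschitz plurisubharmonic functions $u$ on $D$ with
\[
0\le u\le L,\qquad|\nabla u|\le L,\qquad\int u\,d\sigma\le1.
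\]
The next definition requires $P$ to be nearly attained by functions whose size and domain are polynomially controlled.

\begin{definition}\label{defreg}
The pair $(\Om,\sigma)$ is \emph{regular} if there are $\alpha,\eta\in(0,1]$ and $N\ge1$ with the following two properties.
\begin{enumerate}[label=\normalfont(R\arabic*)]
\item $\alpha\delta^{-\eta}\le P\le\alpha^{-1}\delta^{-N}$ on $\Om$.
\item For all small $\ve>0$ there is a pseudoconvex open set $D_\ve$ with
\[
\Ob+B(\ve^N)\subset D_\ve\subset\Ob+B(\ve),
\]
such that for each $w\in D_\ve$ some $u\in\cU(D_\ve,\ve^{-N})$ satisfies
\[
u(w)\ge\begin{cases}\alpha P(w)&\text{if }\delta(w)\ge\ve,\\ \alpha\ve^{-\eta}&\text{if }\delta(w)<\ve.\end{cases}
\]
\end{enumerate}
\end{definition}

We shall use three standard $L^2$ theorems. Let $D\subset B(R)$ be open and pseudoconvex, and let $\varphi$ be continuous and plurisubharmonic on $D$. Integrals without an indicated measure are taken with respect to Lebesgue measure, and $C$ below depends only on $n$ and $R$.
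\begin{itemize}
\item[(H)] (H\"ormander \cite[Theorem 4.4.2]{hor}.) For each $\db$-closed $(0,1)$-form $\omega$ in $L^2(D,e^{-\varphi})$, the equation $\db y=\omega$ has a solution with $\int_D|y|^2e^{-\varphi}\le C\int_D|\omega|^2e^{-\varphi}$.
\item[(OT)] (Ohsawa--Takegoshi \cite{ot}.) Let $E$ be a complex affine subspace, possibly a point. Each $g\in\cO(D\cap E)$ has an extension $G\in\cO(D)$ with $\int_D|G|^2e^{-\varphi}\le C\int_{D\cap E}|g|^2e^{-\varphi}$.
\item[(S)] (Skoda \cite[Th\'eor\`eme 1]{sko}.) Let $g=(g_1,\dots,g_J)$, $J>n$, be holomorphic on $D$ with $|g|>0$, and let $k\ge n+1$. Each $f\in\cO(D)$ with $I=\int_D|f|^2|g|^{-2(k+1)}<\infty$ equals $\sum g_jh_j$, where $h_j\in\cO(D)$ and $\sum_j\int_D|h_j|^2|g|^{-2k}\le(n+1)I$.
\end{itemize}

\section{A decomposition lemma}\label{secdec}

A function bounded by $e^{cu}$, with $u\in\cU$, has $\int\log^+|f|\,d\sigma\le c$. A bound by $e^{cP}$ gives no such information. So we need to pass from the supremum of a family of weights to its individual members.

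\begin{lemma}\label{lemdec}
There is $A=A(n,R)$ with the following property. Let $L\ge2$, let $D\subset B(R)$ be open and pseudoconvex, and put
\[
D'=\{z\in D:\dist(z,\partial D)>1/(2L)\}.
\]
Let $\cV$ be a non-empty convex set of locally Lipschitz plurisubharmonic functions $v$ on $D$ with $0\le v\le L$ and $|\nabla v|\le L$, and let $\Phi=\sup_{v\in\cV}v$. Suppose that $f\in\cO(D)$ and $\int_D|f|^2e^{-2\Phi}\le1$.

Then $f|_{D'}$ is a sum of at most $e^{A\log^2L}$ functions $f_i\in\cO(D')$, and for each $i$ there is $v_i\in\cV$ such that
\[
|f_i(z)|\le e^{A\log^2L}\,e^{v_i(z)}\qquad\text{whenever }B(z,1/L)\subset D.
\]
\end{lemma}

The first step of the proof is a finite version of Demailly's approximation of plurisubharmonic functions \cite{dem}. Lowering a weight by repeated use of (S) is familiar from Siu's work on finite generation \cite{siu}. Here we change the generators at each stage, so that the weight is halved and only about $\log L$ stages are needed. A related principle on projective manifolds is Finski's theorem that submultiplicative norms on section rings are asymptotically sup-norms \cite{fin}.

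\begin{proof}
We may assume $D'\ne\emptyset$. All constants depend only on $n$ and $R$. As $L\ge2$, they can be absorbed into powers of $L$. Note that $|\nabla\Phi|\le L$ and that $D'$ is pseudoconvex.

\emph{Step 1. For $0<t\le1$ there are $g_1,\dots,g_J\in\cO(D)$ and $v_1,\dots,v_J\in\cV$, with $n<J\le L^{A_1}$, such that on $D'$}
\begin{equation}\label{eqgen}
|g_j|\le L^{A_1}e^{tv_j},\qquad e^{t\Phi}\le|g|\le L^{A_1}e^{t\Phi}.
\end{equation}

Given $w\in D'$, choose $v_w\in\cV$ with $v_w(w)\ge\Phi(w)-1$. By (OT) there is $g_w\in\cO(D)$ with $g_w(w)=e^{tv_w(w)}$ and $\int_D|g_w|^2e^{-2tv_w}\le C$. The mean value inequality and the bound on $\nabla v_w$ give
\[
|g_w(z)|\le CL^ne^{tv_w(z)}\qquad\text{if }B(z,1/(4L))\subset D.
\]
By Cauchy's estimates, $|\nabla g_w|\le CL^{n+1}e^{tv_w(w)}$ on $B(w,1/(8L))$. So there is a constant $\beta\in(0,1/8)$ such that
\[
|g_w(z)|\ge\tfrac12e^{tv_w(w)}\ge e^{-3}e^{t\Phi(z)}\qquad\text{if }|z-w|\le\beta L^{-n-1}.
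\]
Let $w$ run through a maximal $\beta L^{-n-1}$-separated subset of $D'$. Such a set has at most $CL^{2n(n+1)}$ points. The functions $e^3g_w$, each listed $n+1$ times, satisfy \eqref{eqgen}.

\emph{Step 2. Write $[h]_s^2=\int_{D'}|h|^2e^{-2s\Phi}$. Let $0<s\le1/2$, and let $h\in\cO(D')$ with $[h]_{2s}<\infty$. Then $h$ is a sum of at most $L^{A_2}$ products $G\widetilde h$ of functions in $\cO(D')$, where}
\[
|G|\le L^{A_2}e^{sv}\ \text{ for some }v\in\cV,\qquad[\widetilde h]_s\le L^{A_2}[h]_{2s}.
\]

Take $g$ from Step 1 with $t=s/(n+1)$. By the lower bound in \eqref{eqgen},
\[
\int_{D'}|h|^2|g|^{-2(2n+2)}\le[h]_{2s}^2.
\]
Apply (S) on $D'$ with $k=2n+1$, then to each resulting coefficient with $k=2n$, and so on down to $k=n+1$. This writes $h$ as a sum of $J^{n+1}$ terms $g_{j_1}\cdots g_{j_{n+1}}\widetilde h$ with
\[
\int_{D'}|\widetilde h|^2|g|^{-2(n+1)}\le(n+1)^{n+1}[h]_{2s}^2.
\]
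The upper bound for $|g|$ in \eqref{eqgen} gives the estimate for $[\widetilde h]_s$. For $G=g_{j_1}\cdots g_{j_{n+1}}$ we take $v$ to be the average of $v_{j_1},\dots,v_{j_{n+1}}$, which belongs to $\cV$.

\emph{Step 3.} Let $l=\lceil\log_2L\rceil$. Starting from $[f]_1\le1$, apply Step 2 successively with $s=2^{-1},\dots,2^{-l}$. We obtain $f$ as a sum of at most $L^{A_2l}$ terms $G_1\cdots G_lh$, with
\[
|G_i|\le L^{A_2}\exp(2^{-i}v^{(i)}),\qquad v^{(i)}\in\cV,\qquad[h]_{2^{-l}}\le L^{A_2l}.
\]
Since $2^{-l}\Phi\le1$, the mean value inequality gives $|h(z)|\le CL^{n+A_2l}$ if $B(z,1/L)\subset D$. Finally, the $v^{(i)}$ are non-negative, so
\[
\sum_{i=1}^l2^{-i}v^{(i)}\le\frac1{1-2^{-l}}\sum_{i=1}^l2^{-i}v^{(i)},
\]
and the function on the right belongs to $\cV$.
\end{proof}

\begin{corollary}\label{corsemi}
Let $p$ be a seminorm on $N^+(\Om)$, and let $t\in(0,1]$ be such that $\rho(f)\le2t$ implies $p(f)\le1$. Let $L\ge2$, let $D$ be pseudoconvex with $\Ob+B(1/L)\subset D\subset B(R)$, and let $\Phi$ be the pointwise supremum of $\cU(D,L)$. Then
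\[
p(f)\le t^{-1}e^{2A\log^2L}\Big(\int_D|f|^2e^{-2t\Phi}\Big)^{1/2}\qquad(f\in\cO(D)).
\]
\end{corollary}

\begin{proof}
If $g\in\cO(\Ob)$ and $|g|\le e^{tu}$ on $\Ob$ for some $u\in\cU$, then
\[
\rho(tg)\le\int\big(\log(1+t)+tu\big)\,d\sigma\le2t,
\]
so $p(g)\le1/t$. Now apply Lemma~\ref{lemdec} with $\cV=t\,\cU(D,L)$, and use the triangle inequality.
\end{proof}

\section{The dual of $N^+(\Om)$}\label{secdual}

In this section $(\Om,\sigma)$ is regular. Let $\ve_j=2^{-j}$, and fix $j_0\ge1$ so that (R2) holds for $\ve\le\ve_{j_0}$. For $j\ge j_0$, let
\[
W_j=D_{\ve_{j_0}}\cap\dots\cap D_{\ve_j},\qquad\Phi_j=\sup\{u:u\in\cU(W_j,\ve_j^{-N})\}.
\]
The set $W_j$ is pseudoconvex and contains $\Ob+B(\ve_j^N)$. The function $\Phi_j$ is continuous and plurisubharmonic. We have $\Phi_j\le\Phi_{j+1}$ on $W_{j+1}$, and $\Phi_j\le P$ on $\Om$. By (R1) and (R2),
\begin{align}
\Phi_j&\ge\alpha P&&\text{on }\{\delta\ge\ve_j\},\label{eqin}\\
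\Phi_j&\ge\alpha^2(2\ve_j)^{-\eta}&&\text{on }W_j\cap\{\delta\le2\ve_j\}.\label{eqout}
\end{align}
Choose smooth functions $0\le\chi_j\le1$ on $\C^n$ with $\chi_j=0$ on $\{\delta\le\ve_j\}$, $\chi_j=1$ on $\{\delta\ge2\ve_j\}$, and $|\nabla\chi_j|\lesssim2^j$.

\begin{theorem}\label{thmenv}
Let $(\Om,\sigma)$ be regular. For every continuous seminorm $p$ on $N^+(\Om)$ there are $M,c>0$ with $p\le M\|\cdot\|_c$. Moreover, $\cO(\Ob)$ is dense in $F^+(\Om)$.
\end{theorem}

\begin{proof}
We use H\"ormander's method of approximation by cutting off where the weight is large. The gain from \eqref{eqout} will outweigh the loss in Corollary~\ref{corsemi}.

Choose $t$ as in that corollary, and put
\[
c=\frac{\alpha t}2,\qquad\theta_j=\exp\Big(-\frac t2\alpha^2(2\ve_j)^{-\eta}\Big),\qquad|g|_j^2=\int_{W_j}|g|^2e^{-2t\Phi_j}.
\]
Then $|g|_{j+1}\le|g|_j$, and there is a constant $C_0$ such that
\begin{equation}\label{eqloss}
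p(g)\le e^{C_0j^2}|g|_j\quad(g\in\cO(W_j)),\qquad\sum_je^{C_0(j+1)^2}2^j\theta_j<\infty.
\end{equation}

Let $f\in\cO(\Om)$ with $\|f\|_c\le1$. The implied constants below do not depend on $f$ or $j$. By \eqref{eqin}, $|f|\le e^{t\Phi_j/2}$ on $\{\delta\ge\ve_j\}$. So \eqref{eqout} gives
\begin{equation}\label{eqshell}
|f|e^{-t\Phi_j}\le\theta_j\qquad\text{on }E_j=\{\ve_j\le\delta\le2\ve_j\}.
\end{equation}
Extend $\chi_jf$ by zero. The form $\db(\chi_jf)=f\,\db\chi_j$ is supported in $E_j$. By (H) there is $y_j$ with
\[
F_j:=\chi_jf-y_j\in\cO(W_j),\qquad|y_j|_j\lesssim2^j\theta_j.
\]
We have $|F_{j_0}|_{j_0}\lesssim1$. The function $\chi_{j+1}-\chi_j$ is supported in $E_j\cup E_{j+1}$, so by \eqref{eqshell},
\[
|F_{j+1}-F_j|_{j+1}\le|(\chi_{j+1}-\chi_j)f|_{j+1}+|y_{j+1}|_{j+1}+|y_j|_j\lesssim2^j\theta_j.
\]
It follows from \eqref{eqloss} that
\begin{equation}\label{eqsum}
p(F_{j_0})+\sum_{j\ge j_0}p(F_{j+1}-F_j)\le M,
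\end{equation}
with $M$ independent of $f$.

Suppose in addition that $f\in\cO(\Ob)$. For large $j$, it is holomorphic on $W_j$ and bounded there by a constant $C_f$. By \eqref{eqout},
\[
|f-F_j|_j\le|(1-\chi_j)f|_j+|y_j|_j\lesssim(C_f+2^j)\theta_j.
\]
Hence $p(f-F_j)\to0$ by \eqref{eqloss}, and $p(f)\le M$ by \eqref{eqsum}. Thus $p\le M\|\cdot\|_c$ on $\cO(\Ob)$. Both sides are continuous on $N^+(\Om)$, the right side by Lemma~\ref{lemincl}. So the inequality holds on $N^+(\Om)$.

For the last assertion, let $f\in F^+(\Om)$ and $c'>0$. Apply the construction to the continuous seminorm $p=\|\cdot\|_{c'}$, after scaling $f$ so that $\|f\|_c\le1$. By \eqref{eqsum}, $(F_j)$ is a Cauchy sequence for $\|\cdot\|_{c'}$. On a compact subset of $\Om$ we have $f-F_j=y_j$ for large $j$, and $\Phi_j\le P$ is bounded independently of $j$. Since $|y_j|_j\to0$, it follows that $F_j\to f$ locally uniformly. Therefore $\|f-F_j\|_{c'}\to0$.
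\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} for regular pairs]
Lemma~\ref{lemincl} and Theorem~\ref{thmenv} identify the Fr\'echet envelope. Applied to $p=|\Gamma|$, they show that (i) and (ii) are equivalent. Clearly (iii) implies (ii).

Assume (ii). The functions $\chi_{j_0}$ and $\chi_j-\chi_{j-1}$, $j>j_0$, form a locally finite partition of unity on $\Om$. So
\[
Q=\chi_{j_0}\Phi_{j_0}+\sum_{j>j_0}(\chi_j-\chi_{j-1})\Phi_j
\]
is continuous, and $\alpha P\le Q\le P$ by \eqref{eqin}. For $f\in N^+(\Om)$ we have
\[
|f|e^{-cQ}\le\|f\|_{\alpha c/2}\,e^{-\alpha cP/2},
\]
so $fe^{-cQ}\in C_0(\Om)$ by (R1). Also $|\Gamma(f)|\le M\sup|f|e^{-cQ}$. The Hahn--Banach and Riesz theorems in $C_0(\Om)$ yield a finite measure $\mu_0$ with $\Gamma(f)=\int fe^{-cQ}d\mu_0$. Then $\mu=e^{-cQ}\mu_0$ satisfies (iii), with $\alpha c$ in place of $c$.
\end{proof}

\section{Estimates for the growth function}\label{secreg}

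We now show that $(\Om,\sigma)$ is regular in cases (A)--(D), which completes the proof of Theorem~\ref{thmA}. The same estimates prove Theorem~\ref{thmB}. Implied constants depend only on $\Om$ and $\sigma$.

\subsection{Star-shaped domains}

Suppose that \eqref{eqstar} holds. For $u$ continuous on $\Om$ and $0<\tau\le1/2$, let $A_\tau u(z)$ be the mean of $u$ over $B((1-\tau)z,\kappa\tau)$. If $z\in\Ob+B(\kappa\tau)$, this ball lies in $\{\delta\ge2\kappa\tau\}$. If $u$ is plurisubharmonic, then so is $A_\tau u$, and
\begin{equation}\label{eqav}
u((1-\tau)z)\le A_\tau u(z).
\end{equation}

\begin{lemma}\label{lemstar}
Let $\Om$ be pseudoconvex and strictly star-shaped. Assume {\rm(R1)}, and assume that for some $C_1\ge1$,
\begin{equation}\label{eqM}
\int A_\tau u\,d\sigma\le C_1\qquad(u\in\cU,\ 0<\tau\le1/2).
\end{equation}
Then $(\Om,\sigma)$ is regular.
\end{lemma}

\begin{proof}
Let $N$ be as in (R1). Put $M=2N+4$ and $D_\ve=(1+\ve^{M+1})\Om$. For small $\ve$, \eqref{eqstar} gives
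\[
\Ob+B(4\kappa\ve^{M+1})\subset D_\ve\subset\Ob+B(\kappa\ve^M).
\]
Let $u\in\cU$ and $\ve^M\le\tau\le\ve$. By (R1), $A_\tau u\lesssim\tau^{-N}$ and $|\nabla A_\tau u|\lesssim\tau^{-N-1}$ on $D_\ve$. Hence
\[
C_1^{-1}A_\tau u\in\cU(D_\ve,\ve^{-N'}),\qquad N'=M(N+1)+2,
\]
if $\ve$ is small. We verify (R2), with $N'$ in place of $N$, by choosing $u$ and $\tau$ for each $w\in D_\ve$.

If $\delta(w)<\ve$, take $\tau=\ve$. The point $w'=(1-\ve)w$ lies in $\Om$, and $\delta(w')\lesssim\ve$. By (R1), some $u\in\cU$ has $u(w')\gtrsim\ve^{-\eta}$. Then $A_\tau u(w)\gtrsim\ve^{-\eta}$ by \eqref{eqav}.

If $\delta(w)\ge\ve$, take $u\in\cU$ with $u(w)\ge P(w)/2$. The function $v(\lambda)=u((1-\lambda)w)$ is subharmonic for $|\lambda|\le\ve^2$, and $0\le v\lesssim\ve^{-N}$ there. In the slit disk $\D\setminus[s,1)$, the harmonic measure of the unit circle at $0$ is $\frac4\pi\arctan\sqrt s$. We rescale and take $s=\ve^{M-2}=\ve^{2N+2}$, to get
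\[
v(0)\le\max_{\ve^M\le\tau\le\ve^2}v(\tau)+C\ve.
\]
For small $\ve$ we have $C\ve\le1/4\le P(w)/4$. So $A_\tau u(w)\ge v(\tau)\ge P(w)/4$ for some $\tau\in[\ve^M,\ve^2]$.
\end{proof}

\subsection{Symmetric domains}\label{subsym}

We recall some standard facts; see \cite{fk1,kor}. The domain $\Om$ is the unit ball of a norm $\|\cdot\|$. Let $\K$ be the identity component of its linear automorphism group. There are vectors $e_1,\dots,e_r$ such that each $z\in\Om$ lies in the $\K$-orbit of a point $\sum t_je_j$, where the $t_j\in[0,1)$ are non-increasing on each block and $\max t_j=\|z\|$. The Szeg\H{o} kernel satisfies
\begin{equation}\label{eqS}
S(z,w)=\prod_ih_i(z,w)^{-n_i/r_i},\qquad S(z,z)=\prod_{j=1}^r(1-t_j^2)^{-d_j}.
\end{equation}
Here $h_i$ is a Hermitian polynomial in $(z,\overline w)$, of degree $r_i$ in $z$, without zeros on $\Om\times\Ob$. It satisfies $h_i(0,w)=1$ and $h_i(sz,w)=h_i(z,sw)$ for real $s$. For each $z\in\Om$ there is an automorphism $\varphi_z$, holomorphic near $\Ob$, that interchanges $0$ and $z$. With $\Pi(z,\zeta)=|S(\zeta,z)|^2/S(z,z)$, we have
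\begin{equation}\label{eqaut}
S(\varphi_z(w),z)\,S(w,z)=S(z,z),\qquad\int u\circ\varphi_z\,d\sigma=\int u\,\Pi(z,\cdot)\,d\sigma.
\end{equation}

\begin{proposition}
In case {\rm(A)}, $S(z,z)\le P(z)\le4^nS(z,z)$, the estimate \eqref{eqM} holds, and $(\Om,\sigma)$ is regular.
\end{proposition}

\begin{proof}
Let $w\in\Ob$ and $0<s<1$, and suppose that $z+\lambda y\in\Om$ for $|\lambda|<1/s$. Then $h_i(z+\lambda y,w)/h_i(z,w)$ is a product of at most $r_i$ factors $1-\mu\lambda$ with $|\mu|\le s$. Therefore
\begin{equation}\label{eqharn}
(1+s)^{-n}\le\Big|\frac{S(z+y,w)}{S(z,w)}\Big|\le(1-s)^{-n}.
\end{equation}
Taking $z=0$ shows that $|S|\ge2^{-n}$ on $\Om\times\Ob$. By \eqref{eqaut}, $|S(\zeta,z)|\le2^nS(z,z)$, and so $\Pi(z,\cdot)\le4^nS(z,z)$. The measure $\sigma$ is invariant under $\zeta\mapsto e^{i\theta}\zeta$. Hence for $u\in\cU$,
\begin{equation}\label{eqpois}
u(z)\le\int u\circ\varphi_z\,d\sigma=\int u\,\Pi(z,\cdot)\,d\sigma\le4^nS(z,z).
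\end{equation}
On the other hand, $\Pi(z,\cdot)\in\cU$ and $\Pi(z,z)=S(z,z)$. This proves the bounds for $P$. Since $\delta(z)\asymp1-\|z\|$, (R1) follows from \eqref{eqS}.

Let $\xi$ and $\zeta$ be in the Shilov boundary, $z=(1-\tau)\xi$, and $x\in B(z,\kappa\tau)$. By \eqref{eqharn} with $s=1/2$,
\[
|S(\zeta,x)|\le2^n|S(\zeta,z)|,\qquad S(x,x)\ge2^{-n}|S(z,x)|\ge4^{-n}S(z,z).
\]
Thus $\Pi(x,\zeta)\le16^n\Pi((1-\tau)\xi,\zeta)=16^n\Pi((1-\tau)\zeta,\xi)$. The integral of the last expression with respect to $d\sigma(\xi)$ is $16^n$. So \eqref{eqpois} and Fubini's theorem give \eqref{eqM}, and Lemma~\ref{lemstar} applies.
\end{proof}

\subsection{Convex and pseudoconvex domains}

\begin{lemma}\label{lemlayer}
In cases {\rm(B)}, {\rm(C)} and {\rm(D)}, $\int_{\{0<\delta<t\}}u\lesssim t$ for all $u\in\cU$ and $t>0$. Moreover, $P\lesssim\delta^{1-2n}$ in case {\rm(B)}, and $P\lesssim\delta^{-n}$ in cases {\rm(C)} and {\rm(D)}.
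\end{lemma}

\begin{proof}
If $\partial\Om$ is $C^2$, its Euclidean Poisson kernel is $O(\delta(x)|x-\zeta|^{-2n})$; see \cite[Section 8.2]{kra}. The integral of this bound over $\{0<\delta(x)<t\}$ is $O(t)$, uniformly in $\zeta\in\partial\Om$. This suffices, because $u$ is subharmonic.

Let $\Om$ be convex. By mollification we may assume that $u$ is smooth. Put $I(s)=\int_{\{\delta>s\}}u$, a continuous function on $[0,\infty)$. Let $0\le\psi\in C_c^\infty(0,\infty)$ and $\Psi(s)=\int_0^s\psi$. As $|\nabla\delta|=1$ almost everywhere in $\Om$,
\[
\int_0^\infty I\psi''=\int_\Om u\,\psi'(\delta)=\int_\Om\nabla(u\,\psi(\delta))\cdot\nabla\delta+\int_\Om\Psi(\delta)\,\Delta u.
\]
Both terms are non-negative, the first because $\delta$ is concave on $\Om$. So $I$ is convex, and $I(0)-I(t)\le-tI'(0+)$. Since $-I'(0+)$ is the surface integral of $u$ over $\partial\Om$, the first assertion follows.

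Averaging $u$ over $B(z,\delta(z))$ now gives $P\lesssim\delta^{1-2n}$. If $\partial\Om$ is $C^2$ and $\delta(z)$ is small, we average instead over a polydisk centered at $z$, with radius $\beta\delta(z)$ in the complex normal direction and $\beta\delta(z)^{1/2}$ in the others. For a small constant $\beta$ it lies in $\{0<\delta<2\delta(z)\}$, and its volume is comparable to $\delta(z)^{n+1}$.
\end{proof}

\begin{proposition}
In cases {\rm(B)} and {\rm(D)}, $P\gtrsim\delta^{-1}$, the estimate \eqref{eqM} holds, and $(\Om,\sigma)$ is regular. In case {\rm(B)}, $P\asymp\delta K$.
\end{proposition}

\begin{proof}
We have $\sigma(B(x,s))\lesssim s^{2n-1}$. By Fubini's theorem, every continuous $v\ge0$ on $\Om$ satisfies
\begin{equation}\label{eqfub}
\int A_\tau v\,d\sigma\lesssim\frac1\tau\int_{\{0<\delta<(R+\kappa)\tau\}}v.
\end{equation}
Together with Lemma~\ref{lemlayer}, this gives \eqref{eqM}.

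Fix $z\in\Om$, and let $\tau=\delta(z)/(2R)$ and $z'=(1-\tau)z$. Then $|z-z'|\le\delta(z)/2$. Choose $F\in\cO(\Om)$ with $\int_\Om|F|^2=1$ and $|F(z')|^2=K(z')$. By \eqref{eqav} and \eqref{eqfub}, the function $u(x)=|F((1-\tau)x)|^2$ has $\int u\,d\sigma\lesssim1/\tau$. Hence
\begin{equation}\label{eqPK}
P(z)\gtrsim\delta(z)K(z').
\end{equation}
A complex line through $0$ and $z'$ meets $\Om$ in a simply connected domain. By \eqref{eqstar}, the boundary of this domain is within $O(\delta(z))$ of $z'$. Koebe's theorem and (OT) give $K(z')\gtrsim\delta(z)^{-2}$. So $P\gtrsim\delta^{-1}$, and regularity follows from Lemmas~\ref{lemlayer} and~\ref{lemstar}.

Now let $\Om$ be convex. Since $2z-z'\in\Om$, the map $x\mapsto(x+2z-z')/2$ takes $\Om$ into itself and $z'$ to $z$. Thus $K(z')\ge4^{-n}K(z)$, and $P\gtrsim\delta K$ by \eqref{eqPK}.

For the reverse inequality, consider the balanced convex set
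\[
E=\{y:z+\lambda y\in\Om\text{ for all }|\lambda|\le1\}.
\]
For $y\in E$, concavity gives $\delta(z+y)+\delta(z-y)\le2\delta(z)$. Averaging over $z+E$ and using Lemma~\ref{lemlayer}, we get $P(z)\lesssim\delta(z)/\vol(E)$. B\l ocki \cite{blo} (see also \cite{bz}) proved that for convex domains $K(z)\ge1/\vol(I_z)$, where
\[
I_z=\{\phi'(0):\phi:\D\to\Om\text{ holomorphic},\ \phi(0)=z\}.
\]
For such $\phi$, and for $|\lambda|\le1$ and $0<s<1$,
\[
z+\frac{s\lambda}2\phi'(0)=\int_0^{2\pi}\phi(se^{i\theta})\big(1+\operatorname{Re}(\lambda e^{-i\theta})\big)\frac{d\theta}{2\pi}\in\Om.
\]
Therefore $I_z\subset2\overline E$, and $1/\vol(E)\le4^nK(z)$.
\end{proof}

\begin{proposition}
In case {\rm(C)}, $P\asymp\delta^{-n}$ and $(\Om,\sigma)$ is regular.
\end{proposition}

\begin{proof}
Let $\varrho$ be a $C^2$ defining function that is strictly plurisubharmonic near $\Ob$. For a small constant $\beta$ and all small $\ve$, the set $D_\ve=\{\varrho<\beta\ve\}$ is pseudoconvex and lies between $\Ob+B(\ve^2)$ and $\Ob+B(\ve)$.

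Let $H_w$ be the Levi polynomial of $\varrho$ at $w$, a holomorphic quadratic polynomial vanishing at $w$. With the usual sign there are $\gamma,s_0>0$ such that, for all $w$ near $\partial\Om$,
\[
2\operatorname{Re}H_w(z)\ge\varrho(w)-\varrho(z)+2\gamma|z-w|^2\qquad(|z-w|<s_0).
\]
Moreover, $\partial\Om\cap B(w,s_0)$ has coordinates $(y,x)\in\mathbb R\times\mathbb R^{2n-2}$ with $y=\operatorname{Im}H_w$, $|x|\lesssim|z-w|$ and $d\sigma\lesssim dy\,dx$, uniformly in $w$. See \cite[Chapter V]{ran} for these facts.

Let $w\in D_\ve$, and suppose that $s=\max(\delta(w),\ve)$ is small. For a large constant $C$, the function $G=H_w+Cs$ satisfies
\[
\operatorname{Re}G(z)\ge s+\gamma|z-w|^2\qquad\text{on }D_\ve\cap B(w,s_0).
\]
On this set define
\[
u=s\max\big\{0,\ |G|^{-n-1}-(\gamma s_0^2/4)^{-n-1}\big\}.
\]
This vanishes for $|z-w|\ge s_0/2$, so it extends by zero to a plurisubharmonic function on $D_\ve$. We have $u\le s^{-n}$, $|\nabla u|\lesssim s^{-n-1}$, and
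\[
\int u\,d\sigma\lesssim\iint\frac{s\,dy\,dx}{(s+|y|+|x|^2)^{n+1}}\lesssim1.
\]
Since $G(w)=Cs$, there is a constant $s_1>0$ such that $u(w)\gtrsim s^{-n}$ whenever $s\le s_1$. Taking $\ve\le\delta(w)$, and recalling Lemma~\ref{lemlayer}, we get $P\asymp\delta^{-n}$. A fixed multiple of $u$ serves in (R2) if $\delta(w)\le s_1$. For the remaining $w$, the constant function $1$ does.
\end{proof}

\section{Peter--Weyl coefficients on symmetric domains}\label{secsym}

We keep the notation of Section~\ref{subsym}. As $P(z)\asymp S(z,z)$, we may use $S(z,z)$ in place of $P(z)$ in \eqref{eqnorm}, and we do so from now on. The norm of $L^2(\sigma)$ is written $\|\cdot\|_\sigma$.

The polynomials are the orthogonal direct sum of pairwise inequivalent irreducible $\K$-modules $\cP_m$, one for each signature, and the elements of $\cP_m$ are homogeneous of degree $\sum m_j$; see \cite{fk1}. This defines the expansion $f=\sum f_m$. Let $D(m)=\dim\cP_m$, and let $S_m$ be the reproducing kernel of $\cP_m$ in $L^2(\sigma)$. Both are products of the corresponding objects for the irreducible factors. If $\Om$ is irreducible with characteristic multiplicities $a$ and $b$, then Upmeier's dimension formula \cite{upm} gives
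\begin{equation}\label{eqdim}
D(m)\asymp\prod_j(1+m_j)^b\prod_{i<j}(1+m_i-m_j)^a.
\end{equation}

For $z$ in the orbit of $\sum t_je_j$ and $t^m=\prod t_j^{m_j}$, we have
\begin{equation}\label{eqSm}
t^{2m}\le S_m(z,z)\le D(m)\,t^{2m}.
\end{equation}
It is enough to see this for irreducible $\Om$. The conical polynomial $\Delta_m\in\cP_m$ is bounded by $1$ on $\Om$ and equals $t^m$ at $\sum t_je_j$, which gives the first inequality. For the second, $S_m(z,z)=D(m)\phi_m(\sum t_j^2e_j)$, where $\phi_m$ is the spherical polynomial \cite[Section 3]{fk1}, and $\phi_m(\sum t_j^2e_j)\le t^{2m}$ by \cite[Section XII.1]{fk2}.

\begin{lemma}\label{lemLambda}
For $T>0$,
\begin{equation}\label{eqT}
\Lambda(m)\le T\quad\Longleftrightarrow\quad\prod_j\max(1,m_j/T)^{d_j}\le T,
\end{equation}
with equality on the right if $T=\Lambda(m)$. Moreover, for all $x\in(0,1]^r$,
\begin{equation}\label{eqleg}
\sum_jm_jx_j+\prod_jx_j^{-d_j}\ge\Lambda(m).
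\end{equation}
\end{lemma}

\begin{proof}
The product in \eqref{eqT} is the maximum over $J$ of $\prod_{j\in J}(m_j/T)^{d_j}$. So the first assertion restates \eqref{eqLambda}. Let $T$ be the left side of \eqref{eqleg}. Then $1/x_j\ge\max(1,m_j/T)$ and $\prod x_j^{-d_j}\le T$, so $\Lambda(m)\le T$ by \eqref{eqT}.
\end{proof}

\begin{proposition}\label{propseq}
A function $f\in\cO(\Om)$ belongs to $F^+(\Om)$ if and only if
\[
q_c(f)^2=\sum_m\|f_m\|_\sigma^2\,e^{-2c\Lambda(m)}<\infty\qquad\text{for every }c>0.
\]
The norms $q_c$ define the topology of $F^+(\Om)$. Every series $\sum f_m$, $f_m\in\cP_m$, for which they are all finite converges in $F^+(\Om)$.
\end{proposition}

\begin{proof}
Let $f\in F^+(\Om)$. Schur's orthogonality relations and \eqref{eqSm} give
\[
\frac{t^{2m}}{D(m)}\|f_m\|_\sigma^2\le\int_\K|f_m(kz)|^2dk\le\int_\K|f(kz)|^2dk\le\|f\|_c^2\,e^{2cS(z,z)}.
\]
Let $0<\theta\le1$. Put $x_j=\theta/\max(1,m_j/\Lambda(m))$ and $t_j=e^{-x_j}$. The $t_j$ are non-increasing on each block, and $1-t_j^2\ge x_j/2$. By \eqref{eqS} and Lemma~\ref{lemLambda},
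\[
t^{-m}\le e^{r\theta\Lambda(m)},\qquad S(z,z)\le2^n\theta^{-n}\Lambda(m).
\]
With $c=\theta^{n+1}$ we obtain
\begin{equation}\label{eqone}
\|f_m\|_\sigma\le D(m)^{1/2}\,e^{(r+2^n)\theta\Lambda(m)}\,\|f\|_{\theta^{n+1}}.
\end{equation}

Conversely, let $f_m\in\cP_m$ and $z\in\Om$, and now put $x_j=1-t_j$. Then
\[
|f_m(z)|\le D(m)^{1/2}e^{-\sum m_jx_j}\|f_m\|_\sigma,\qquad S(z,z)\ge2^{-n}\prod_jx_j^{-d_j}.
\]
So \eqref{eqleg} gives, for $0<c\le1$,
\begin{equation}\label{eqtwo}
\|f_m\|_c\le D(m)^{1/2}\,e^{-2^{-n}c\Lambda(m)}\,\|f_m\|_\sigma.
\end{equation}
Finally, $\Lambda(m)\ge\max_j\sqrt{m_j}$, and $D(m)$ grows polynomially. Hence $\sum_mD(m)e^{-c\Lambda(m)}<\infty$ for all $c>0$. The assertions now follow from \eqref{eqone}, \eqref{eqtwo} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Theorem~\ref{thmA} and Proposition~\ref{propseq}, a functional is continuous if and only if it is bounded for one of the Hilbert space norms $q_c$. This means that it is given by the absolutely convergent series $\sum\langle f_m,h_m\rangle$, where $h_m\in\cP_m$ and $\sum\|h_m\|_\sigma^2e^{2c\Lambda(m)}<\infty$. Up to a change of $c$, this is the stated condition. The series $\sum h_m$ converges by Proposition~\ref{propseq}.
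\end{proof}

\section{$N^+(\Om)$ vs.\ $N^+(\Om')$}\label{seciso}

An irreducible symmetric domain of rank one is a ball. One of rank $r\ge2$ is determined by its triple $(r,a,b)$, and by Cartan's classification the triples that occur are
\begin{equation}\label{eqlist}
(r,2,b),\quad(r,4,0),\quad(r,4,2),\quad(r,1,0),\quad(2,a,0),\quad(2,6,4),\quad(3,8,0),
\end{equation}
with integers $r\ge2$, $a\ge1$ and $b\ge0$. In every rank,
\begin{equation}\label{eqnq}
n=r(1+b)+q,\qquad\text{where }q=\tfrac12ar(r-1).
\end{equation}
For a general symmetric domain, let $\lambda\in[0,1)$ be the largest value of $q_i/n_i$ among the irreducible factors, and let $k$ be the number of factors attaining it. Put
\[
\nu(T)=\sum_{\Lambda(m)\le T}D(m).
\]

\begin{lemma}\label{lemcount}
For large $T$, $\nu(T)\asymp T^{n+1+\lambda}(\log T)^{k-1}$.
\end{lemma}

\begin{proof}
If $j$ is the $s$-th index of the $i$-th block, put $\omega_j=1+b_i+a_i(r_i-s)$. By \eqref{eqnq}, $\sum\omega_j=n$ and $\omega_j\le(1+\lambda)d_j$. Equality holds for exactly $k$ indices, namely the first indices of the blocks with $q_i/n_i=\lambda$. Call these indices \emph{extremal}. By \eqref{eqdim}, $D(m)\lesssim\prod(1+m_j)^{\omega_j-1}$.

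Suppose $\Lambda(m)\le T$. Choose integers $l_j\ge0$ with $2^{l_j}\le\max(1,m_j/T)<2^{l_j+1}$. Then $\prod2^{l_jd_j}\le T$ by \eqref{eqT}. The signatures with a given $l$ contribute $O(T^n\prod2^{l_j\omega_j})$ to $\nu(T)$. Fix the non-extremal $l_j$. The sum over one extremal $l_j$ is geometric, and each of the other $k-1$ takes $O(\log T)$ values. So the sum over the extremal $l_j$ is at most a constant times
\[
T^{n+1+\lambda}(\log T)^{k-1}\prod_{j\text{ not extremal}}2^{l_j(\omega_j-(1+\lambda)d_j)}.
\]
The remaining sums are convergent geometric series. This proves the upper bound.

For the lower bound, choose integers $l_j\ge1$, for extremal $j$, with $2^{-n}T\le\prod2^{l_jd_j}\le T$. The number of choices is comparable to $(\log T)^{k-1}$. For each of them, consider the integer tuples $m$ with
\[
2^{l_j-1}T<m_j\le2^{l_j}T\ \ (j\text{ extremal}),\qquad4^{-j}T\le m_j\le2\cdot4^{-j}T\ \ (\text{otherwise}).
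\]
These are signatures, and $\Lambda(m)\le T$ by \eqref{eqT}. Also $m_i-m_j\asymp m_i$ for $i<j$ in the same block, so $D(m)\asymp\prod m_j^{\omega_j-1}$. Each choice therefore contributes at least a constant times $T^{n+1+\lambda}$, and different choices give disjoint sets of signatures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
We use primes for the objects belonging to $\Om'$. An isomorphism of the Smirnov classes extends to an isomorphism $U$ of their Fr\'echet envelopes. We compare the envelopes by the standard diametral dimension argument.

List the numbers $\Lambda(m)$, each repeated $D(m)$ times, as $1\le\gamma_1\le\gamma_2\le\cdots$. By Proposition~\ref{propseq}, orthonormal bases of the $\cP_m$ identify $F^+(\Om)$ with the sequence space whose norms are $q_c(x)^2=\sum|x_i|^2e^{-2c\gamma_i}$. Choose $c,c_1>0$ with
\[
q_1(x)\lesssim q'_c(Ux),\qquad q'_{c/2}(Ux)\lesssim q_{c_1}(x).
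\]
For each $i$ there is $x\ne0$, supported in the first $i$ coordinates, such that the first $i-1$ coordinates of $Ux$ vanish. Then
\[
e^{c\gamma_i'/2}q'_c(Ux)\le q'_{c/2}(Ux)\lesssim q_{c_1}(x)\le e^{\gamma_i}q_1(x)\lesssim e^{\gamma_i}q'_c(Ux).
\]
So $\gamma_i'\lesssim\gamma_i$, and by symmetry $\gamma_i'\asymp\gamma_i$. Hence $\nu(T/C)\le\nu'(T)\le\nu(CT)$ for some $C$. Since $\lambda,\lambda'\in[0,1)$, Lemma~\ref{lemcount} gives
\[
n=n',\qquad\lambda=\lambda',\qquad k=k'.
\]
A domain with $\lambda=0$ is a product of $k$ balls. It is a ball if $k=1$ and a polydisk if $k=n$. This proves all the assertions except the one for irreducible domains of rank at least two.

For two such domains we have $n=n'$ and $q=q'$, that is,
\[
r(1+b)=r'(1+b'),\qquad ar(r-1)=a'r'(r'-1).
\]
If $r=r'$, the triples agree and we are done. Suppose that $r<r'$. Then $b>b'$, $a>a'$ and $a/a'>(r'/r)^2$, so
\begin{equation}\label{eqcontra}
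\frac a{(1+b)^2}>\frac{a'}{(1+b')^2}.
\end{equation}
As $b>0$, the list \eqref{eqlist} shows that the left side is at most $1/2$. Thus $b'>0$, which forces $a'\ge2$ and $a>2$. So $(r,a,b)$ is $(r,4,2)$ or $(2,6,4)$. In the first case $b'=1$ because $0<b'<b$. In the second, $r'(1+b')=10$ and $r'>2$, so again $b'=1$. Then $a'=2$ by \eqref{eqlist}, and the right side of \eqref{eqcontra} equals $1/2$. This is a contradiction.
\end{proof}

\section{Open Questions}

For weakly pseudoconvex domains we obtained (R2) by dilation, so our proof does not cover all of them.

\begin{question}
Does Theorem~\ref{thmA} hold for every smoothly bounded pseudoconvex domain?
\end{question}

Theorem~\ref{thmD} does not separate all reducible domains. By Lemma~\ref{lemcount}, the two Smirnov classes below have isomorphic Fr\'echet envelopes.

\begin{question}
Are $N^+(\D\times\B_3)$ and $N^+(\B_2\times\B_2)$ isomorphic?
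\end{question}

In case (C) our results concern the closure of $\cO(\Ob)$, and we have not compared it with the class defined by harmonic majorants.

\begin{question}
Let $\Om$ be strictly pseudoconvex, and let $f\in\cO(\Om)$ be such that $\log^+|f|$ is majorized by the Poisson integral of a function in $L^1(\sigma)$. Must $f$ belong to $N^+(\Om)$?
\end{question}

\appendix
\section{The Smirnov class and dilations}

We write $f_s(z)=f(sz)$. For symmetric domains the following description is classical; see \cite{sto}.

\begin{proposition}\label{propapp}
In cases {\rm(A)--(D)}, the map $N^+(\Om)\to\cO(\Om)$ is injective. In cases {\rm(A)}, {\rm(B)} and {\rm(D)}, its range consists of the $f\in\cO(\Om)$ for which $\{\log(1+|f_s|):0<s<1\}$ is uniformly integrable with respect to $\sigma$.
\end{proposition}

\begin{proof}
Consider first cases (A), (B) and (D). By \eqref{eqav} and \eqref{eqM}, $\rho(f_s)\le C_1\rho(f)$ for $1/2\le s<1$ and $f\in\cO(\Ob)$. By \eqref{eqpoint}, this extends to $f\in N^+(\Om)$. Since $\rho(f_s-f)\to0$ for $f$ in a dense subspace, the same holds for all $f\in N^+(\Om)$. This gives injectivity. It also shows that $\log(1+|f_s|)$ converges in $L^1(\sigma)$ as $s\to1$, which gives uniform integrability.

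Conversely, assume uniform integrability. By Vitali's theorem it suffices to show that $f_s$ has a finite limit $\sigma$-almost everywhere. In case (A), $\sigma$ is invariant under rotations. In cases (B) and (D), it is comparable to the radial projection of the invariant measure on the unit sphere. So we may argue on almost every complex line through $0$.

Let $G$ be the intersection of $\Om$ with such a line, and parametrize $\partial G$ by the polar angle as $\zeta(\theta)$. By Fatou's lemma, on almost every line,
\[
\liminf_{s\to1}\int_0^{2\pi}\log\big(1+|f(s\zeta(\theta))|\big)\,d\theta<\infty.
\]
The domain $G$ is convex or has $C^2$ boundary, so its harmonic measure at $0$ is at most a constant times $d\theta$. Exhausting $G$ by the domains $sG$, we see that $\log(1+|f|)$ has a harmonic majorant in $G$. As $\partial G$ is rectifiable, $f$ has finite non-tangential limits at almost every boundary point with respect to arc length. The rays from $0$ are non-tangential by \eqref{eqstar}.

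In case (C), let $f\in N^+(\Om)$ determine the zero function, and take $g_j\in\cO(\Ob)$ with $\rho(g_j-f)\to0$. In $\Om$, the function $\log(1+|g_j-g_l|)$ is at most the Poisson integral of its boundary values. Letting $l\to\infty$, we find that $\log(1+|g_j|)$ is at most the Poisson integral of $\log(1+|g_j-f|)$. Taking non-tangential limits gives $\rho(g_j)\le\rho(g_j-f)$. Hence $f=0$.
\end{proof}

\end{document}
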